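# Integration operators and multipliers on Hardy–Bloch type tent spaces: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the bounded integration operators $J_g$ and multipliers $M_g$ from $\mathcal{BT}^p$ to $\mathcal{BT}^q$ on the unit ball of $\mathbb C^n$ for all $0<q\le p<\infty$. This is the range in which Chen obtained only separate necessary and sufficient conditions. We also characterize the Carleson measures for $\mathcal{BT}^p$, and replace the logarithm in Chen's sufficient condition by the optimal weight.

## 1. Introduction

### Known results

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $\mathbb S$ its boundary, and $|E|=\sigma(E)$ the normalized surface measure. Write $\mathcal R$ for the radial derivative and $Nu(\xi)=\sup\{|u(z)|:|1-\langle z,\xi\rangle|<1-|z|^2\}$. The space $\mathcal{BT}^p$ consists of the holomorphic $f$ with
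$$\|f\|_{\mathcal{BT}^p}=|f(0)|+\|N((1-|z|^2)\mathcal Rf)\|_{L^p(\sigma)}<\infty .$$
Thus $\mathcal{BT}^\infty$ is the Bloch space. For a nonconstant holomorphic $g$, put $M_gf=gf$ and
$$J_gf(z)=\int_0^1 f(tz)\mathcal Rg(tz)\frac{dt}t,\qquad w(z)=(1-|z|^2)|\mathcal Rg(z)|,\qquad \mathcal L(z)=\log\frac e{1-|z|}.$$

Chen [1] characterized the boundedness of $J_g,M_g:\mathcal{BT}^p\to\mathcal{BT}^q$ for $p<q$. For $q\le p$ and $1/r=1/q-1/p$, Theorems 1.2 and 1.3 of [1] give
$$N(\mathcal Lw)\in L^r\ \Longrightarrow\ J_g\text{ is bounded}\ \Longrightarrow\ Nw\in L^r,\tag{1.1}$$
$$M_g\text{ is bounded}\iff g\in H^r\text{ and }J_g\text{ is bounded}.\tag{1.2}$$
Examples in [1] show that neither implication in (1.1) can be reversed. To my knowledge these are the best known results.

The closest related work concerns Carleson measures in the disc. Hu and Zhou [2] characterized those of the Bloch space by a capacity defined through matrix inequalities. In [3] they characterized those of the Dirichlet type spaces $\mathcal D^p_{p-1}$, $p>2$, by a packing energy and a Haar energy.

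### Notation

Put $d(z,z')=|1-\langle z,z'\rangle|$. Fix a system of dyadic cubes on $\mathbb S$ [4]. It consists of nested partitions $\mathcal D_0=\{\mathbb S\},\mathcal D_1,\dots$, where each $Q\in\mathcal D_m$ lies between two $d$-balls with a common centre $\xi_Q$ and radii comparable to $\ell_Q=\varrho^m$. Here $0<\varrho<1$ is fixed. We write $m_Q=m$, and $R\subset Q$ means that $R$ is $Q$ or a descendant of $Q$. Set
$$z_Q=(1-\ell_Q)\xi_Q,\qquad \Delta_Q=\{t\xi:\xi\in Q,\ \varrho\ell_Q<1-t\le\ell_Q\},\qquad \widehat Q=\bigcup_{R\subset Q}\Delta_R .$$
For $\lambda=(\lambda_Q)$ let $\lambda^*=\sup_Q|\lambda_Q|1_Q$ and $\|\lambda\|_{t^p}=\|\lambda^*\|_{L^p(\sigma)}$.

Let $\gamma=n+1+n/p$ and $\gamma'=\gamma+n+1$. Fix an integer $\theta\ge(2q+11)\gamma'$, and define
$$K_a(z)=\Big(\frac{1-|a|^2}{1-\langle z,a\rangle}\Big)^\theta,\qquad k_Q(z)=\frac{\ell_Q}{d(z,z_Q)}\le1 .$$
The *drift coefficients* of a finite positive measure $\mu$ on $\overline{\mathbb B}$ are
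$$\delta_Q(\mu)=\frac{\max_{a\in\overline{\Delta_Q}}\left|\int K_a\,d\mu\right|}{\int k_Q^\theta\,d\mu},\qquad b_Q(\mu)=\sum_{R\in\mathcal D_{m_Q}}\delta_R(\mu)\,k_R(z_Q)^\theta .$$
Both are zero if $\mu=0$. A finite measure $\mu$ on $\mathbb B$ *satisfies* $\mathrm C(p,q)$ if, for all $\lambda\ge0$,
$$\Big\|\sum_Q\lambda_Qb_Q(\mu)1_{\widehat Q}\Big\|_{L^q(\mu)}\le C\|\lambda\|_{t^p},\tag{C1}$$
$$\Big\|\Big(\sum_Q\lambda_Q^21_{\widehat Q}\Big)^{1/2}\Big\|_{L^q(\mu)}\le C\|\lambda\|_{t^p}.\tag{C2}$$
These inequalities involve no cancellation. Proposition 7 converts them into testing conditions.

### The data attached to $g$

Everything below is computed from the positive numbers $w_Q=\sup_{\Delta_Q}w$. For a sequence $x=(x_j)_{j\ge0}$ and a function $h$ on a cube $F$, let
$$[x]=\inf\Big\{t>0:\sum_je^{-t^2/|x_j|^2}\le\tfrac12\Big\},\qquad \operatorname{qu}_Fh=\inf\big\{t\geq0:|\{h>t\}|\le|F|/8\big\}.$$
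*Window $j$* of $F$ consists of the generations $m$ with $2^j\le m-m_F+1<2^{j+1}$. For $\xi\in F$ define
$$W_j(\xi)=\max\{w_R:R\ni\xi,\ m_R\text{ in window }j\},\qquad L_F(\xi)=\big[(2^{j/2}W_j(\xi))_j\big],\qquad \alpha_F=\operatorname{qu}_FL_F .$$
For $j\ge0$ and $i\in\mathbb Z$, let $A_{j,i}=\{\xi\in F:L_F\le\alpha_F,\ 2^{i-1}<W_j\le2^i\}$. Put
$$D_F(\xi)=\sup\ w_R\sum_{R\subset Q\subset F}b_Q(\sigma|_{A_{j,i}}),\qquad \beta_F=\operatorname{qu}_FD_F,\qquad \kappa_F=\alpha_F+\beta_F .$$
The supremum is over all $j,i,R$ with $m_R$ in window $j$ and $\xi\in R\cap A_{j,i}$.

Suppose the $\kappa_F$ are finite. The set $E_F=\{L_F\le\alpha_F,\ D_F\le\beta_F\}$ has measure at least $\frac34|F|$. Build a family $\mathcal F$ by starting with $\mathbb S$ and adding, for each $F\in\mathcal F$, the maximal cubes $R\subset F$ with $|R\setminus E_F|>|R|/2$. Let $\pi R$ be the smallest member of $\mathcal F$ containing $R$. Finally, let $\mu_g$ be the discrete measure with masses
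$$\mu_g(\{z_F\})=\int_F\sup_{R:\ \pi R=F}w_R^q1_R\,d\sigma,\qquad F\in\mathcal F .$$

### New results

**Theorem A.** *Let $n\geq1$, $0<q\le p<\infty$ and $1/r=1/q-1/p$. Then $J_g:\mathcal{BT}^p\to\mathcal{BT}^q$ is bounded if and only if*
$$\kappa\in t^r\quad\text{and}\quad\mu_g\text{ satisfies }\mathrm C(p,q).$$
*The multiplier $M_g$ is bounded if and only if, in addition, $g\in H^r$.*

*In particular, $J_g$ is bounded on $\mathcal{BT}^p$ if and only if the following hold uniformly over all cubes $Q$, with $\mu=\mu_g$ and $b_R=b_R(\mu)$:*
$$\kappa_Q\le C,\qquad \int\Big(\sum_{R\subset Q}b_R1_{\widehat R}+\Big(\sum_{R\subset Q}1_{\widehat R}\Big)^{1/2}\Big)^pd\mu\le C|Q|,$$
$$\int\Big(\sum_{R\subset Q}b_R\frac{\mu(\widehat R)}{|R|}1_R\Big)^{\frac p{p-1}}d\sigma\le C\mu(\widehat Q)\qquad(\text{required only if }p>1),$$
$$\int\Big(\sum_{R\subset Q}\frac{\mu(\widehat R)}{|R|}1_R\Big)^{\frac p{p-2}}d\sigma\le C\mu(\widehat Q)\qquad(\text{required only if }p>2).$$

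The testing conditions are equally explicit for $2<q<p$. When $q<p$ and $q\le2$, their form in Proposition 7 involves an auxiliary function.

**Theorem B.** *Let $0<p\le\infty$ and $0<q<\infty$, and let $\mu$ be a finite positive measure on $\mathbb B$. Then $\mathcal{BT}^p$ embeds boundedly in $L^q(\mu)$ if and only if $\mu$ satisfies $\mathrm C(p,q)$.*

For the Bloch space this is the single condition $\mathcal L^{1/2}+\sum_Qb_Q(\mu)1_{\widehat Q}\in L^q(\mu)$. It replaces the capacity of [2] by an integral and holds in every dimension.

For $v\ge0$ on $\mathbb B$, let $a_j(v)=2^{j/2}\sup\{v(z):2^j\le\mathcal L(z)<2^{j+1}\}$. Let $\Theta=\big(\mathcal L\log\log(e^2\mathcal L)\big)^{1/2}$.

**Theorem C.** *Let $p,q,r$ be as in Theorem A.*

*(a) If $[a(w)]<\infty$ or $N(\Theta w)\in L^r$, then $J_g:\mathcal{BT}^p\to\mathcal{BT}^q$ is bounded.*

*(b) Let $g=\sum_j c_jP_j$, where $(c_j)$ is bounded and $P_j$ is a homogeneous polynomial of degree $2^{2^j}$ with $\sup_{\mathbb S}|P_j|\le1$ and $\inf_j\|P_j\|_{L^2(\sigma)}>0$. Then each of $J_g$, $M_g$ is bounded if and only if $[(2^{j/2}c_j)]<\infty$.*

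*(c) In (a), $\Theta$ cannot be replaced by any positive continuous radial weight that is $o(\Theta)$, even for $g\in H^\infty$.*

**Sources of ideas.** Treating Bloch functions as martingales, and the resulting iterated logarithm, are due to Makarov [5]. A splitting into a martingale part and an imbalance part appears in [3]; our drift coefficients are a holomorphic substitute for the Haar coefficients used there. Stopping at quantiles follows Lerner [6]. Lemmas 4 and 5 adapt the Azuma–Hoeffding and Burkholder inequalities. Lemma 6 adapts the exponential weights algorithm [7].

## 2. Atoms

The standard change of aperture gives $\|Nu\|_p\asymp\|(\sup_{\Delta_Q}|u|)_Q\|_{t^p}$ for continuous $u$.

On $\overline{\mathbb B}$, the function $d^{1/2}$ satisfies the triangle inequality [8, 5.1.2], and $d(z,z')\ge1-|z|$. Hence, for all cubes $G,Q$, all $z\in\overline{\mathbb B}$ and fixed $t\ge1$,
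$$d(z_Q,z)\asymp\ell_Q+d(a,z)\quad\text{for }a\text{ in the closure of }\widehat Q,\tag{2.1}$$
$$k_G(z_Q)k_Q(z)\le4k_G(z),\qquad\text{and}\qquad k_G(z)k_Q(z)\le4k_G(z_Q)\ \text{ if }m_G\le m_Q,\tag{2.2}$$
$$|k_G(z_Q)^t-k_G(z)^t|\lesssim\Big(\frac{\ell_Q}{d(z,z_G)}\Big)^{1/2}k_Q(z)^{-t-1}k_G(z)^t.\tag{2.3}$$
For (2.3), put $y^2=k_G(z_Q)/k_G(z)$. Then use (2.2) together with $|1-1/y|^2\le d(z,z_Q)/d(z,z_G)$ and $|y^{2t}-1|\le2t\max(1,y)^{2t}|1-1/y|$.

For $D\ge\varrho^m$, at most $C(D/\varrho^m)^n$ cubes $Q\in\mathcal D_m$ have $d(z,z_Q)\le D$. Therefore
$$\sum_{Q\in\mathcal D_m,\ d(z,z_Q)\ge D}k_Q(z)^{n+1}\lesssim\varrho^m/D.\tag{2.4}$$
For $D=\max(\varrho^m,1-|z|)$, this sum runs over all of $\mathcal D_m$.

Cubes $G,G'$ of the same generation are *neighbours* if the closures of $\widehat G$ and $\widehat{G'}$ contain points at $d$-distance less than $\ell_G$. Each $G$ has boundedly many neighbours, including itself. Let $G^*$ be their union.

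A *$Q$-atom* is a function $\phi_Q=\int K_a\,d\nu(a)$, where $\nu$ is a complex measure on $\overline{\Delta_Q}$ of norm at most $1$. A *$Q$-molecule of order $t$* is a function $\psi$ on $\overline{\mathbb B}$ satisfying, with uniform constants,
$$|\psi|\lesssim k_Q^t,\qquad|\psi(z)-\psi(z')|\lesssim\big(d(z,z')/\ell_Q\big)^{1/2}\big(k_Q(z)^t+k_Q(z')^t\big).$$
The order is $\theta$ unless stated otherwise. Atoms are molecules, and $k_Q^t$ is a molecule of order $t$. Indeed, the second estimate is trivial if $d(z,z')\ge\ell_Q$. Otherwise it follows from (2.1) and
$$|\langle z-z',a\rangle|\le|\langle z-z',z\rangle|+|z-z'||a-z|\le3d(z,z')+2\sqrt{d(z,z')d(z,a)}.$$

**Regular majorants.** Let $0\le\lambda\in t^p$ with $p<\infty$. Let $\mathcal G_i$, $i\in\mathbb Z$, be the family of maximal cubes with $\lambda_G>2^i$, and put $c_G=\sum_{i:\,G\in\mathcal G_i}2^{i+1}$. Then
$$\lambda_Q\le\sum_{G\supset Q}c_G,\qquad\sum_Gc_G1_G\le4\lambda^*,\qquad\sum_Gc_G^p|G|\lesssim\|\lambda\|_{t^p}^p.\tag{2.5}$$
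Define $\Lambda=\sum_Gc_Gk_G^\gamma$ and $\Lambda_Q=\Lambda(z_Q)$. For bounded $\lambda$, and always when $p=\infty$, we may instead take $c_{\mathbb S}=\sup\lambda$ and all other $c_G=0$. Then $\Lambda$ is constant. In both cases (2.1) and (2.2) give
$$\lambda_Q\lesssim\Lambda_Q,\qquad\Lambda_Qk_Q(z)^\gamma\lesssim\Lambda(z).\tag{2.6}$$

**Lemma 1.** *Let $p<\infty$ and $0\le X_G\le Ck_G^\gamma+Y_G$ on $\mathbb S$, where $Y_G$ is supported in $G^*$ and $\int Y_G^s\,d\sigma\le C_s|G|$ for all $0<s<\infty$. Then $\|\sum c_GX_G\|_p\lesssim\|\lambda\|_{t^p}$. In particular, $\|(\Lambda_Q)\|_{t^p}\lesssim\|\Lambda\|_{L^p(\sigma)}\lesssim\|\lambda\|_{t^p}$.*

*Proof.* If $p\le1$, use $\int X_G^p\,d\sigma\lesssim|G|$ and (2.5). If $p>1$, take $1<s<p'$ and $0\le h\in L^{p'}$. Hölder's inequality gives $\int X_Gh\,d\sigma\lesssim|G|\inf_G(Mh^s)^{1/s}$, where $M$ is the Hardy–Littlewood maximal operator. Now sum, and use (2.5) and the maximal theorem. ∎

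**Lemma 2.** *Let $u_l=\sum_{R\in\mathcal D_l}\Lambda_R\psi_R$, with molecules $\psi_R$ of order at least $\gamma'$. Let $Q\in\mathcal D_m$. Then*
$$|u_l(z)|\lesssim\Lambda_Q\min(1,\varrho^{l-m})\qquad(z\in\overline{\Delta_Q}),\tag{2.7}$$
$$\sum_{l\le m}|u_l(z)-u_l(z_Q)|\lesssim\Lambda_Qk_Q(z)^{-\gamma-1}\qquad(z\in\overline{\mathbb B}).\tag{2.8}$$
*If $\Lambda\equiv1$, then $|u_l|\lesssim1$ and*
$$\sum_{l\le m}|u_l(z)-u_l(z_Q)|\lesssim\log(e/k_Q(z)).\tag{2.9}$$

*Proof.* Estimate (2.7) follows from (2.6) and (2.4). For $R\in\mathcal D_l$ with $l\le m$, (2.2) and (2.6) give $\Lambda_R(k_R(z)^\gamma+k_R(z_Q)^\gamma)\lesssim\Lambda_Qk_Q(z)^{-\gamma}$. By smoothness and (2.4), the $l$-th term of (2.8) is therefore $\lesssim\varrho^{(m-l)/2}\Lambda_Qk_Q(z)^{-\gamma-1/2}$. Summing gives (2.8). If $\Lambda\equiv1$, each term is also $O(1)$, which gives (2.9). ∎

For a series of atoms $f=\sum\lambda_Q\phi_Q$, write $f_m=\sum_{m_Q\le m}\lambda_Q\phi_Q$.

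**Lemma 3.** *If $0\le\lambda\in t^p$, then $f=\sum\lambda_Q\phi_Q$ satisfies $\|f\|_{\mathcal{BT}^p}\lesssim\|\lambda\|_{t^p}$ and*
$$|f(z)-f_{m_Q}(\xi)|\lesssim\Lambda_Q\qquad(z\in\Delta_Q,\ \xi\in Q).\tag{2.10}$$
*Conversely, every $f\in\mathcal{BT}^p$ has such an expansion with $\|\lambda\|_{t^p}\lesssim\|f\|_{\mathcal{BT}^p}$.*

*Proof.* Lemma 2 gives locally uniform absolute convergence and (2.10). Moreover,
$$(1-|z|)|\mathcal R\phi_R(z)|\lesssim k_R(z)^\theta\min\big(1,(1-|z|)/\ell_R\big).$$
So (2.7) gives $(1-|z|)|\mathcal Rf(z)|\lesssim\Lambda_Q$ on $\Delta_Q$, and also $|f(0)|\lesssim\Lambda_{\mathbb S}$.

For the converse, let $h=(1-|z|^2)(\mathcal Rf+\theta f)$. Integrating $\mathcal Rf$ along radii shows that $\|(\sup_{\Delta_Q}|h|)\|_{t^p}\lesssim\|f\|_{\mathcal{BT}^p}$. In particular, $h=O((1-|z|)^{-n/p})$. For a homogeneous polynomial $P$ of degree $m$,
$$\int_{\mathbb B}\frac{P(a)(1-|a|^2)^{\theta-n}}{(1-\langle z,a\rangle)^\theta}\,dV(a)=\frac{c_{n,\theta}}{m+\theta}P(z).$$
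Hence $c_{n,\theta}f=\int h(a)K_a\,(1-|a|^2)^{-n-1}dV(a)$. Split this integral over the boxes $\Delta_Q$. ∎

## 3. Three martingale-type inequalities

Let $\mu$ be a finite positive measure on $\overline{\mathbb B}$. No doubling is assumed, and no constant in this section depends on $\mu$. Call $\psi$ *$\mu$-centred* if $\int\psi\,d\mu=0$. Every atom splits as
$$\phi_Q=\psi_Q+\zeta_Qk_Q^\theta,\qquad|\zeta_Q|\le\delta_Q(\mu)\lesssim1,\tag{3.1}$$
where $\psi_Q$ is a $\mu$-centred molecule. A suitable unimodular multiple of some $K_a$ has $\zeta_Q=\delta_Q(\mu)$. We call such an atom *extremal* for $\mu$.

**Lemma 4.** *Let $u_l=\sum_{Q\in\mathcal D_l}\psi_Q$, with $\mu$-centred molecules $\psi_Q$. Let $G$ be a cube, $d\nu=k_G^{n+1}d\mu$, and $I$ an interval of $N$ integers, all at least $m_G$. Then*
$$\nu\Big\{\max_{M\in I}\Big|\sum_{l\in I,\,l\le M}u_l\Big|>t\sqrt N\Big\}\le Ce^{-ct^2}\|\nu\|.$$

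*Proof.* We may assume that the $\psi_Q$ are real. For $M\in I$ and small real $\eta$, let $\Phi=k_G^{n+1}\exp(\eta\sum_{l\in I,\,l<M}u_l)$. Put $\epsilon_M=\varrho^{(M-m_G)/2}$. By (2.3) and (2.9),
$$|\Phi(z_Q)-\Phi(z)|\lesssim(|\eta|+\epsilon_M)\,k_Q(z)^{-n-2}\,\Phi(z)\qquad(Q\in\mathcal D_M).$$
Since $\int\Phi\psi_Q\,d\mu=\int(\Phi-\Phi(z_Q))\psi_Q\,d\mu$, (2.4) gives $|\int\Phi u_M\,d\mu|\lesssim(|\eta|+\epsilon_M)\int\Phi\,d\mu$. As $e^{\eta u_M}\le1+\eta u_M+C\eta^2$, we get
$$\int\Phi e^{\eta u_M}d\mu\le(1+C\eta^2+C\epsilon_M)\int\Phi\,d\mu .$$
Iteration yields $\int\exp(\eta\sum_{l\in I}u_l)\,d\nu\le Ce^{C\eta^2N}\|\nu\|$. For the remaining real $\eta$ this bound is trivial, since $|u_l|\lesssim1$.

The same bound holds for every subinterval. So the sum over a subinterval of length $2^i$ has norm $\lesssim\sqrt{s2^i}$ in $L^s(\nu/\|\nu\|)$. Split each initial segment of $I$ into dyadic blocks, at most one of each length. For $s\ge4$, the maximum then has $L^s$ norm
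$$\lesssim\sum_{2^i\le N}(N2^{-i})^{1/s}\sqrt{s2^i}\lesssim\sqrt{sN}.$$
Chebyshev's inequality with $s\asymp t^2$ finishes the proof. ∎

**Lemma 5.** *If $\mu$ is carried by $\mathbb B$ and the $\psi_Q$ are $\mu$-centred molecules, then*
$$\Big\|\sum\Lambda_Q\psi_Q\Big\|_{L^q(\mu)}\lesssim\Big\|\Big(\sum\Lambda_Q^21_{\widehat Q}\Big)^{1/2}\Big\|_{L^q(\mu)}.$$

*Proof.* Assume that the $\psi_Q$ are real and $\Lambda\not\equiv0$. Put
$$u_m=\sum_{Q\in\mathcal D_m}\Lambda_Q\psi_Q,\quad s_m=\sum_{Q\in\mathcal D_m}\Lambda_Qk_Q^{\gamma'},\quad x_m=\sum_{l<m}u_l,\quad y_m^2=\sum_{l\le m}s_l^2,$$
and $X_m=(x_m,y_m)$. By (2.7) and (2.1), $y_\infty^2\lesssim\sum\Lambda_Q^21_{\widehat Q}$. For $X=(x,y)$ with $y>0$, define
$$U=|X|^q-Ay^2|X|^{q-2},\qquad\Psi=|X|^{q-2}+Ay|X|^{q-3}.$$
We take $A=0$ if $q\le2$, and choose $A$ below if $q>2$. Until then, constants do not depend on $A$. Note that $|\nabla U_x|\lesssim\Psi$.

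Fix $Q\in\mathcal D_m$ and write $k=k_Q(z)$. By (2.8), the segment from $X_m(z)$ to $X_m(z_Q)$ has length $\lesssim\Lambda_Qk^{-\gamma'}$. On this segment $y\gtrsim\Lambda_Qk^{\gamma'}$. Hence $y$ and $|X|$ vary along it by a factor at most $Ck^{-2\gamma'}$, and
$$|U_x(X_m(z))-U_x(X_m(z_Q))|\lesssim\Psi(X_m(z))\,\Lambda_Q\,k^{-(2q+9)\gamma'}.$$
Centring and the choice of $\theta$ give $|\int U_x(X_m)u_m\,d\mu|\lesssim\int\Psi(X_m)s_m^2\,d\mu$. Since $|u_m|\lesssim s_m\le y_m$, Taylor's formula yields
$$\int\big(U(x_{m+1},y_m)-U(X_m)\big)d\mu\le C\int\Psi(X_m)s_m^2\,d\mu .$$
Directly from the definition of $U$, with $y_{-1}=0$ and $U(0,0)=0$,
$$U(X_m)-U(x_m,y_{m-1})\le(C-A)|X_m|^{q-2}s_m^2 .$$
Adding these estimates,
$$\int U(X_M)\,d\mu\le\sum_{m\le M}\int\Big((C_0-A)|X_m|^{q-2}+C_0Ay_m|X_m|^{q-3}\Big)s_m^2\,d\mu .$$
For $q>2$ choose $A=2C_0$. The bracket is then nonpositive unless $|X_m|\le Ay_m$. So for every $q$ it is at most $Cy_m^{q-2}$.

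Finally, $\sum_{m\le M}y_m^{q-2}s_m^2\lesssim y_M^q$ and $|X|^q\le2U+Cy^q$. Thus $\int|x_M|^qd\mu\lesssim\int y_M^q\,d\mu$, and Fatou's lemma applies. ∎

**Lemma 6.** *Let $I$ be an interval of $N$ generations. Let $(\phi_Q^\iota)_{m_Q\in I}$ be countably many systems of atoms, and let $v_\iota>0$ with $\sum v_\iota\le1$. There is one system of atoms $(\phi_Q)$ such that, for every $\iota$, every initial segment $I'$ of $I$ and every $z\in\overline{\mathbb B}$,*
$$\operatorname{Re}\sum_{m_Q\in I'}\phi_Q(z)\ge\operatorname{Re}\sum_{m_Q\in I'}\phi_Q^\iota(z)-C\sqrt N\log(e/v_\iota).$$

*Proof.* Let $\eta=N^{-1/2}$ and $u_l^\iota=\operatorname{Re}\sum_{Q\in\mathcal D_l}\phi_Q^\iota$. Put
$$e_M^\iota=v_\iota\exp\Big(\eta\sum_{l\in I,\,l<M}u_l^\iota\Big),\qquad S_M=\sum_\iota e_M^\iota,\qquad\omega_M^\iota=e_M^\iota/S_M .$$
For $Q\in\mathcal D_M$, define the atom $\phi_Q=\sum_\iota\omega_M^\iota(z_Q)\phi_Q^\iota$.

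By (2.9), $\omega_M^\iota(z_Q)\ge e^{-x}\omega_M^\iota(z)$ with $x=C\eta\log(e/k_Q(z))$. Hence $\sum_\iota|\omega_M^\iota(z)-\omega_M^\iota(z_Q)|\le2x$. Using $|u_M^\iota|\lesssim1$ and (2.4),
$$\log\frac{S_{M+1}}{S_M}\le\eta\sum_\iota\omega_M^\iota u_M^\iota+C\eta^2\le\eta\operatorname{Re}\sum_{Q\in\mathcal D_M}\phi_Q+C'\eta^2 .$$
Sum over $M\in I'$. The initial value of $S$ is at most $1$, and always $S\ge e^\iota$. ∎

## 4. Carleson measures

**Proof of Theorem B.** The embedding implies (C2), by Khinchine's inequality applied to $\sum\pm\lambda_QK_{z_Q}$. So we may assume (C2) throughout.

By Lemma 5, $\|\sum\Lambda_Q\psi_Q\|_{L^q(\mu)}\lesssim\|\lambda\|_{t^p}$ for all $\mu$-centred molecules. Lemma 3 and (3.1) then show that the embedding holds if and only if
$$T=\sum_R\Lambda_R\delta_R(\mu)k_R^\theta\quad\text{satisfies}\quad\|T\|_{L^q(\mu)}\lesssim\|\lambda\|_{t^p}\quad\text{for all }\lambda\geq0.\tag{4.1}$$
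For necessity, use extremal atoms.

It remains to compare (4.1) with (C1). Put
$$e_Q=\sum_Gc_Gk_G(z_Q)^\gamma\big(\ell_Q/d(z_Q,z_G)\big)^{1/2}.$$
If $m_R=m_Q$, (2.3) gives $|\Lambda_R-\Lambda_Q|\lesssim e_Qk_R(z_Q)^{-\gamma-1}$. Hence
$$\sum_{R\in\mathcal D_{m_Q}}\Lambda_R\delta_Rk_R(z_Q)^\theta=\Lambda_Qb_Q+O(e_Q).$$
Let $H_P=\Lambda_P+\sum_{Q\supset P}e_Q$. By (2.1) and (2.7),
$$T+H_P\asymp\sum_{Q\supset P}\Lambda_Qb_Q+H_P\qquad\text{on }\Delta_P .$$
For $\xi\in\mathbb S$, (2.1) gives
$$\sum_{Q\ni\xi}e_Q\asymp\sum_Gc_G\ell_G^\gamma\sum_m\frac{\varrho^{m/2}}{(\varrho^m+d(\xi,z_G))^{\gamma+1/2}}\lesssim\Lambda(\xi).$$
Thus $\|H\|_{t^p}\lesssim\|\lambda\|_{t^p}$, and (C2) gives $\|\sum H_P1_{\Delta_P}\|_{L^q(\mu)}\lesssim\|\lambda\|_{t^p}$. Since $\lambda_Q\lesssim\Lambda_Q$ and $\|(\Lambda_Q)\|_{t^p}\lesssim\|\lambda\|_{t^p}$, (4.1) is equivalent to (C1). ∎

Both (C1) and (C2) have the form
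$$\Big\|\sum\lambda_Q\tau_Q1_{\widehat Q}\Big\|_{L^{\mathsf q}(\mu)}\le C\|\lambda\|_{t^{\mathsf p}},\tag{4.2}$$
with $(\tau,\mathsf p,\mathsf q)=(b,p,q)$ and $(1,p/2,q/2)$ respectively. Put
$$V_Q=\sum_{R\subset Q}\tau_R1_{\widehat R},\qquad V_Q'=\sum_{R\subset Q}\tau_R\frac{\mu(\widehat R)}{|R|}1_R,\qquad\frac1{\mathsf r}=\frac1{\mathsf q}-\frac1{\mathsf p}.$$

**Proposition 7.** *For $0<\mathsf q\le\mathsf p<\infty$, (4.2) is equivalent to the following condition.*

1. *If $1<\mathsf q\le\mathsf p$ (with $0/0=0$):*
$$\sup_Q1_Q\frac{\|V_Q\|_{L^{\mathsf q}(\mu)}}{|Q|^{1/\mathsf q}}\in L^{\mathsf r}(\sigma)\quad\text{and}\quad\sup_Q1_{\widehat Q}\frac{\|V'_Q\|_{L^{\mathsf p'}(\sigma)}}{\mu(\widehat Q)^{1/\mathsf p'}}\in L^{\mathsf r}(\mu).$$
2. *If $\mathsf q\le1<\mathsf p$: some positive $u\in L^{\mathsf q}(\mu)$ has $\sum_Q\tau_Q|Q|^{-1}\big(\int_{\widehat Q}u^{\mathsf q-1}d\mu\big)1_Q\in L^{\mathsf p'}(\sigma)$.*
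3. *If $\mathsf q=\mathsf p\le1$: $\int V_Q^{\mathsf p}\,d\mu\le C|Q|$ for all $Q$.*
4. *If $\mathsf q<\mathsf p\le1$: some nonnegative $u\in L^{\mathsf q}(\mu)$ has $\int\big((u+tV_Q)^{\mathsf q}-u^{\mathsf q}\big)d\mu\le Ct^{\mathsf p}|Q|$ for all $Q$ and $t>0$.*

*Proof.* Let $\mathsf p>1$. By the maximal theorem, (4.2) is equivalent to the boundedness of
$$Th=\sum_Q\tau_Q|Q|^{-1}\Big(\int_Qh\,d\sigma\Big)1_{\widehat Q}$$
from $L^{\mathsf p}(\sigma)$ to $L^{\mathsf q}(\mu)$.

Case 1 is the two-weight theorem for positive dyadic operators. It is due to Lacey, Sawyer and Uriarte-Tuero for $\mathsf q=\mathsf p$, and in this form to Hänninen, Hytönen and Li for $\mathsf q<\mathsf p$; see [9, Theorems 1.2, 1.5 and Proposition 1.9]. These results hold for arbitrary measures on a Euclidean dyadic grid. To apply them, realize our tree by nested dyadic intervals whose children do not exhaust their parent. Transfer $\sigma$ to the limit set, and place the mass $\mu(\Delta_Q)$ in the part of the interval of $Q$ outside its children.

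In case 2, sufficiency follows from $(Th)^{\mathsf q}\le u^{\mathsf q}+u^{\mathsf q-1}Th$. Necessity is duality when $\mathsf q=1$. For $\mathsf q<1$ we use Maurey's theorem [10], as in [11]. It says that for a convex set of nonnegative functions bounded in $L^{\mathsf q}(\mu)$, there is a positive $u\in L^{\mathsf q}(\mu)$ such that the set is bounded in $L^1(u^{\mathsf q-1}d\mu)$. Apply it to $\{Th:h\ge0,\ \|h\|_{\mathsf p}\le1\}$ and dualize.

Now let $\mathsf p\le1$. By (2.5), (4.2) is equivalent to
$$\Big\|\sum c_GV_G\Big\|_{L^{\mathsf q}(\mu)}^{\mathsf p}\lesssim\sum c_G^{\mathsf p}|G|\qquad\text{for all }c\geq0 .$$
This gives case 3. In case 4, sufficiency follows because $v\mapsto(u+v)^{\mathsf q}-u^{\mathsf q}$ is subadditive. For necessity, consider
$$\Phi(c)=\int\Big(\sum c_GV_G\Big)^{\mathsf q}d\mu-\sum c_G^{\mathsf p}|G| .$$
It is continuous and bounded above on the cone $\{c\ge0:\sum c_G^{\mathsf p}|G|<\infty\}$, which is complete for the metric $\sum|c_G-c'_G|^{\mathsf p}|G|$. Ekeland's variational principle gives $c$ with $\Phi(c')\le\Phi(c)+\operatorname{dist}(c,c')$ for all $c'$. Take $u=\sum c_GV_G$, and obtain $c'$ by adding $t$ to $c_Q$. ∎

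## 5. Upper and lower estimates involving $\kappa$

In this section $(w_Q)$ may be any family of positive numbers. If $[x]\le t$, then
$$|x_j|\le2t,\qquad\sum_je^{-u^2t^2/|x_j|^2}\le2^{-u^2}\quad(u\ge1).\tag{5.1}$$
The stopping children of $F\in\mathcal F$ have total measure at most $|F|/2$. Hence, for all cubes $G$ and $R$,
$$\sum_{F\in\mathcal F,\,F\subset G}|F|\le2|G|,\qquad|R\cap E_{\pi R}|\ge|R|/2,\qquad w_R\le2\min(\kappa_R,\kappa_{\pi R}).\tag{5.2}$$

Fix $F$ with $\alpha_F<\infty$, and any cube $G$. For each $(j,i)$, let $\psi_Q^{j,i}$ be $\sigma|_{A_{j,i}}$-centred molecules which vanish unless $m_Q\ge\max(m_F,m_G)$. Put
$$Z_F=\sup_{j,i}\ 2^i1_{A_{j,i}}\max_{M\text{ in window }j}\Big|\sum_{m_Q\le M}\psi_Q^{j,i}\Big| .$$
Apply Lemma 4 to each $\sigma|_{A_{j,i}}$, with $N\le2^{j+1}$, and then use (5.1). For large $u$,
$$\int_{\{Z_F>u\alpha_F\}}k_G^{n+1}d\sigma\lesssim\int_{\{L_F\le\alpha_F\}}\sum_j\exp\Big(-\frac{cu^2\alpha_F^2}{2^jW_j^2}\Big)k_G^{n+1}d\sigma\lesssim e^{-c'u^2}\int_Fk_G^{n+1}d\sigma.\tag{5.3}$$

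**Proposition 8.** *Suppose that $\kappa_F<\infty$ for $F\in\mathcal F$, and let $p<\infty$. Then*
$$\mathcal Xf=\sup_R1_R\,\frac{w_R}{\kappa_{\pi R}}\,|f(z_R)-f(z_{\pi R})|\qquad\text{satisfies}\qquad\|\mathcal Xf\|_p\lesssim\|f\|_{\mathcal{BT}^p}.$$
*This remains true if the construction is carried out with larger numbers in place of the $\beta_F$.*

*Proof.* By Lemma 3 and (2.5), $f=\sum c_Gf^G$, where $f^G=\sum_{Q\subset G}\phi_Q^G$ is a sum of atoms. It suffices to show that $X_G=\mathcal Xf^G$ satisfies the hypothesis of Lemma 1.

Suppose first that $R$ is not contained in a neighbour of $G$. Then $d(z_R,z_Q)\ge\ell_G$ for all $Q\subset G$, so $d(z_R,z_Q)\gtrsim d(z_R,z_G)$. Consequently,
$$|f^G(z_R)|\lesssim k_G(z_R)^\theta\lesssim k_G(\xi)^\gamma\qquad(\xi\in R).$$
The same applies to $\pi R$. By (5.2), these cubes contribute $O(k_G^\gamma)$ to $X_G$.

Now fix a neighbour $G'$ of $G$, and let $R\subset G'$. Then $F=\pi R$ belongs to
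$$\mathcal F'=\{\pi G'\}\cup\{F\in\mathcal F:F\subset G'\},\qquad\text{and}\qquad\sum_{F\in\mathcal F'}\int_Fk_G^{n+1}d\sigma\lesssim|G|$$
by (5.2). For each $F\in\mathcal F'$, split the atoms $\phi_Q^G$ with $m_Q\ge m_F$ by (3.1), relative to each $\sigma|_{A_{j,i}}$. This defines $Z_F$. By (2.10) with $\Lambda\equiv1$,
$$f^G(z_R)-f^G(z_F)=\sum_{m_F\le m_Q\le m_R}\phi_Q^G(\xi)+O(1)\qquad(\xi\in R).$$
If $m_R$ is in window $j$ and $\xi\in R\cap A_{j,i}$, the non-centred parts contribute at most $C\sum_{R\subset Q\subset F}b_Q(\sigma|_{A_{j,i}})$, by (2.1). So for almost every $\xi\in R\cap E_F$,
$$w_R|f^G(z_R)-f^G(z_F)|\le Cw_R+CD_F(\xi)+Z_F(\xi)\le C_1\kappa_F+Z_F(\xi).$$
If the left side exceeds $(C_1+u)\kappa_F$, then at least half of $R$ lies in
$$\Omega=G'\cap\bigcup_{F\in\mathcal F'}\{Z_F>u\alpha_F\}.$$
Since $k_G\asymp1$ on $G'$, (5.3) gives $|\Omega|\lesssim e^{-cu^2}|G|$. The union of all such $R$ has measure at most $2|\Omega|$. This gives the required moment bounds. ∎

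For a series of atoms put $\mathcal Tf(\xi)=\sup_{R\ni\xi}w_R|f_{m_R}(\xi)|$. This is a sublinear function of the series.

**Proposition 9.** *For every cube $F$ and every $0<t<\kappa_F$, there is a sum of atoms $h^F=\sum\phi_Q$, over cubes contained in neighbours of $F$, such that*
$$|\{\xi\in F:\mathcal Th^F(\xi)>ct\}|\ge c|F| .$$

*Proof.* After decreasing $t$ by a fixed factor, we are in one of two cases: either $t<\alpha_F$, or $C_2\alpha_F\le t<\beta_F$, where $C_2$ is as large as we need.

*Case 1: $t<\alpha_F$.* We use an elementary fact about finite sums with independent random signs. If at least $N$ of the numbers $x_i$ have modulus at least $c_0$, then for every $y\in\mathbb C$,
$$\mathbb P\Big(\Big|y+\sum\epsilon_ix_i\Big|>cu\sqrt N\Big)\ge ce^{-u^2}\qquad(0\le u\le3\sqrt N).\tag{5.4}$$
Indeed, symmetry lets us discard $y$ and the other terms, at the cost of a constant factor. Passing to real or imaginary parts and using the contraction principle reduces to equal coefficients. Stirling's formula then gives (5.4).

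Let $h=\sum_{Q\subset F}\epsilon_QK_{z_Q}$, and fix $\xi\in F$ with $L_F(\xi)>t$. Put $u_j=t/(2^{j/2}W_j(\xi))$, so that $\sum e^{-u_j^2}>1/2$. The indices with $u_j>2\cdot2^{j/2}$ contribute less than $1/4$. Among the others there is therefore a set $J$, all of one parity, with $\sum_{j\in J}e^{-u_j^2}\ge1/8$.

Choose a generation $M_j$ in window $j$ at which $W_j(\xi)$ is attained. Set $M_{-1}=M_{-2}=m_F-1$. The generations in $(M_{j-2},M_j]$ supply at least $2^{j-1}$ cubes containing $\xi$, and each has $|K_{z_Q}(\xi)|\gtrsim1$. Condition on the signs up to generation $M_{j-2}$. For $j\in J$, (5.4) shows that $W_j(\xi)|h_{M_j}(\xi)|>ct$ with conditional probability at least $ce^{-u_j^2}$. Hence
$$\mathbb P(\mathcal Th(\xi)>ct)\ge1-e^{-c/8}\qquad\text{whenever }L_F(\xi)>t.\tag{5.5}$$
Since $|\{L_F>t\}|>|F|/8$, Fubini's theorem gives a suitable choice of signs.

*Case 2: $C_2\alpha_F\le t<\beta_F$.* Let $i_j$ be the largest integer with $2^{i_j+j/2}\le4\alpha_F$. By (5.1), $A_{j,i}$ is empty for $i>i_j$. For $i\le i_j$, let $h^{j,i}=\sum_{m_Q\ge m_F}\phi_Q^{j,i}$, with atoms extremal for $\sigma|_{A_{j,i}}$. Their centred parts define $Z_F$.

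In each window $l$, apply Lemma 6 to the systems with $j\ge l$, using the weights $2^{-2-(j-l)-(i_j-i)}$. This produces a single series $h$. For $M$ in window $j$,
$$\operatorname{Re}(h^{j,i}_M-h_M)\le C\sum_{l\le j}2^{l/2}(1+j-l+i_j-i)\lesssim2^{j/2}(1+i_j-i)\lesssim2^{-i}\alpha_F .$$
Let $h^F$ be $h$ with the cubes outside the neighbours of $F$ removed. By (2.4), this changes the partial sums on $F$ by $O(1)$.

On $A_{j,i}$ we have $w_R\le2^i\le4\alpha_F$ for the cubes $R$ of window $j$ containing the point. So (3.1) and (2.1) give
$$\mathcal Th^F\ge cD_F-Z_F-C\alpha_F\qquad\text{almost everywhere on }F .$$
By (5.3) with $G=F$, $Z_F\le C\alpha_F$ outside a set of measure $|F|/16$. Since $|\{D_F>t\}|>|F|/8$, the conclusion follows for large $C_2$. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** Each side of the asserted equivalence implies $(w_Q)\in t^r$, by (1.1) or (5.2). We therefore assume this. Since $\mathcal R(J_gf)=f\mathcal Rg$, Lemma 3 and Hölder's inequality show that the boundedness of $J_g$ is equivalent to each of
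$$\|(w_Rf(z_R))_R\|_{t^q}\lesssim\|f\|_{\mathcal{BT}^p},\qquad\Big\|\mathcal T\Big(\sum\lambda_Q\phi_Q\Big)\Big\|_q\lesssim\|\lambda\|_{t^p}.\tag{6.1}$$

*Step 1: (6.1) implies $\kappa\in t^r$.* If $p=q$, apply (6.1) to $h^F$. Its coefficients have $t^p$ norm $O(|F|^{1/p})$, so Proposition 9 gives $\kappa_F\lesssim1$.

Let $q<p$. Take a finitely supported family $0\le x_Q<\kappa_Q$, put $\lambda_Q=x_Q^{r/p}$, and let $c_G$ be as in (2.5). For the finitely many $G$ with $c_G>0$, choose $h^G$ by Proposition 9 with $t=x_G$. The $Q$-th term of $f=\sum\epsilon_Gc_Gh^G$ is $O(\Lambda_Q)$ times an atom. Hence $\|\mathcal Tf\|_q\lesssim\|\lambda\|_{t^p}$ for every choice of signs.

By symmetry, $\mathbb E(\mathcal Tf)^q\ge\frac12\sup_G(c_G\mathcal Th^G)^q$ pointwise. Also $\mathcal Th^G>cx_G$ on a fixed proportion of $G$. Comparing distribution functions, we obtain
$$\|(c_Gx_G)\|_{t^q}\lesssim\|\lambda\|_{t^p}.$$
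Each $\xi$ with $\lambda^*(\xi)>0$ lies in a cube $G$ with $c_G\ge\lambda^*(\xi)$ and $\lambda_G\ge\lambda^*(\xi)/2$. Since $1+r/p=r/q$, it follows that $\|x\|_{t^r}^{r/q}\lesssim\|x\|_{t^r}^{r/p}$, that is, $\|x\|_{t^r}\lesssim1$. Monotone convergence gives $\kappa\in t^r$.

*Step 2: reduction to $\mu_g$.* Assume $\kappa\in t^r$. Proposition 8 and Hölder's inequality give
$$\big\|\big(w_R(f(z_R)-f(z_{\pi R}))\big)_R\big\|_{t^q}\lesssim\|\kappa\|_{t^r}\|f\|_{\mathcal{BT}^p}.$$
So (6.1) is equivalent to $\|y\|_{t^q}\lesssim\|f\|_{\mathcal{BT}^p}$, where $y_R=w_R|f(z_{\pi R})|$.

Put $Y_F=\sup_{\pi R=F}y_R1_R$. Then $y^*=\sup_FY_F$ and $\int|f|^qd\mu_g=\sum_F\int Y_F^q\,d\sigma$. Let $G$ range over the maximal cubes with $y_G>t$. By (5.2),
$$|\{y^*>t\}|\le\sum_{F\in\mathcal F}|\{Y_F>t\}|\le\sum_G\Big(|G|+\sum_{F\in\mathcal F,\,F\subset G}|F|\Big)\le3|\{y^*>t\}| .$$
Thus $\int|f|^qd\mu_g\asymp\|y\|_{t^q}^q$. Taking $f=1$ shows that $\mu_g$ is finite. Therefore $J_g$ is bounded exactly when $\mathcal{BT}^p$ embeds in $L^q(\mu_g)$, and Theorem B applies.

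The statement on $M_g$ follows from (1.2). The conditions for $p=q$ follow from Proposition 7. ∎

**Proof of Theorem C.** The condition $[x]<\infty$ means that $\sum_j e^{-C/|x_j|^2}<\infty$ for some $C$. It is preserved by shifts, constant multiples and finite maxima.

(a) We claim that for every positive continuous $v$,
$$[a(v)]<\infty\ \Longrightarrow\ \|N(vf)\|_p\lesssim\|f\|_{\mathcal{BT}^p}.\tag{6.2}$$
Carry out the construction with the weights $w_Q=\max_{R\in\mathcal D_{m_Q}}\sup_{\Delta_R}v$. Since $\mathcal L\asymp m_Q+1$ on $\Delta_Q$, the function $L_{\mathbb S}$ is a finite constant. Each $A_{j,i}$ is then $\mathbb S$ or empty.

By the mean value property, $\int K_a\,d\sigma=(1-|a|^2)^\theta$. So $b_Q(\sigma)\lesssim\ell_Q^{\theta-n}$, and $D_{\mathbb S}$ is bounded. Enlarge $\beta_{\mathbb S}$ to $\sup D_{\mathbb S}$, so that $\mathcal F=\{\mathbb S\}$. Proposition 8 and (2.10) now give (6.2).

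Taking $v=w$ proves the first assertion. For the second, note that $a_j(1/\Theta)\asymp(\log(j+2))^{-1/2}$. Apply (6.2) with $v=1/\Theta$, and then Hölder's inequality.

(b) Let $N_j=2^{2^j}$. The $j$-th term of $g$ contributes at most $2|c_j|x_je^{-x_j}$ to $w(z)$, where $x_j=N_j(1-|z|)$. Since $N_{j+1}=N_j^2$, this gives
$$w(z)\lesssim\max_{|j-l|\le2}|c_j|+4^{-l}\qquad\text{when }2^l\le\mathcal L(z)<2^{l+1},\tag{6.3}$$
$$w((1-1/N_j)\xi)\ge c|c_jP_j(\xi)|-C4^{-j}.\tag{6.4}$$
Suppose $[(2^{j/2}c_j)]<\infty$. Then (6.3) and (a) show that $J_g$ is bounded. Also $\sum|c_j|<\infty$, so $g\in H^\infty$ and $M_g$ is bounded.

Conversely, suppose either operator is bounded. Then $J_g$ is bounded, by (1.2). Estimates (5.5) and (6.1) give $L_{\mathbb S}\in L^q$. By (6.4), $[(2^{j/2}c_jP_j(\xi))_j]<\infty$ almost everywhere.

There is $\varepsilon>0$ such that each $|P_j|$ exceeds $\varepsilon$ on a set of measure at least $2\varepsilon$. Choose $t$ so that $[(2^{j/2}c_jP_j(\xi))_j]\le t$ on a set $E$ with $|E|\ge1-\varepsilon$. Integrating the defining inequality over $E$ gives
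$$\varepsilon\sum_j\exp\Big(-\frac{t^2}{\varepsilon^22^j|c_j|^2}\Big)\le\frac12 .$$
Hence $[(2^{j/2}c_j)]<\infty$.

(c) Polynomials as in (b) exist in every degree, by the Ryll–Wojtaszczyk theorem [12]. Given $\widetilde\Theta=o(\Theta)$, take $c_j=\eta_j(2^j\log(j+2))^{-1/2}$ with $\eta_j\uparrow\infty$. If $\eta_j$ grows slowly enough, then $g\in H^\infty$ and, by (6.3), $\widetilde\Theta w$ is bounded. However, $\sum_j(j+2)^{-C/\eta_j^2}=\infty$ for every $C$. By (b), both $J_g$ and $M_g$ are unbounded. ∎

## References

1. J. Chen, *Multipliers and integration operators on Hardy–Bloch type tent spaces*, arXiv:2611.28895.
2. B. Hu, X. Zhou, *The $p$–Bloch–Carleson measure problem for $0<p<\infty$: A complete characterization via Carleson tents*, arXiv:2606.16760.
3. B. Hu, X. Zhou, *A full characterization of the Dirichlet Carleson embedding $\mathrm{id}:\mathcal D^p_{p-1}\to L^p(\mu)$ for $p>2$*, arXiv:2608.31134.
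4. T. Hytönen, A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).
5. N. G. Makarov, *Probability methods in the theory of conformal mappings*, Algebra i Analiz 1 (1989).
6. A. K. Lerner, *A pointwise estimate for the local sharp maximal function with applications to singular integrals*, Bull. London Math. Soc. 42 (2010).
7. Y. Freund, R. E. Schapire, *A decision-theoretic generalization of on-line learning and an application to boosting*, J. Comput. System Sci. 55 (1997).
8. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
9. T. S. Hänninen, T. P. Hytönen, K. Li, *Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$*, Potential Anal. 45 (2016); arXiv:1412.2593.
10. B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).
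11. T. S. Hänninen, I. E. Verbitsky, *Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$*, arXiv:1706.08657.
12. J. Ryll, P. Wojtaszczyk, *On homogeneous polynomials on a complex ball*, Trans. Amer. Math. Soc. 276 (1983).
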